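# Finite generation for the homology of affine Springer fibres

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\gamma$ be a regular semisimple element in the loop Lie algebra of a connected complex reductive group $G$. Gorsky, Kivinen and Oblomkov assembled the homologies of the affine Springer fibres of $\gamma,t\gamma,t^2\gamma,\dots$ into a graded module over the homogeneous coordinate ring of a partially resolved Coulomb branch. They conjectured that this module is finitely generated. We prove it for all $G$ and $\gamma$, also integrally and equivariantly. Hence the associated sheaf, which lives on a Hilbert scheme of points when $G=\mathrm{GL}_n$, is coherent.

For integral $\gamma$ we moreover bound the number and the degrees of the generators in terms of $G$ and of the largest root valuation. The proof shows that the Schubert pieces of all these fibres fall into finitely many classes, within which monopole operators induce isomorphisms.

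## 1. Introduction: main aim, general outline, main results, and layout

### 1.1. Main aim

**1.1.1.** We study how the homology of an affine Springer fibre changes when its defining element is multiplied by growing powers of the uniformizer.

Let $G$ be a connected reductive group over $\mathbb C$, with Lie algebra $\mathfrak g$. Set $\mathcal O=\mathbb C[[t]]$, $\mathcal K=\mathbb C((t))$ and $\mathrm{Gr}=G(\mathcal K)/G(\mathcal O)$. An element $\gamma\in\mathfrak g(\mathcal K)$ determines a sequence of affine Springer fibres [KL]:
$$\mathrm{Sp}_j=\{\,gG(\mathcal O)\in \mathrm{Gr}\mid \mathrm{Ad}(g^{-1})(t^j\gamma)\in\mathfrak g(\mathcal O)\,\},\qquad j\ge 0 .$$

**1.1.2.** Building on [BFN, HKW, GK], Gorsky–Kivinen–Oblomkov [GKO] made
$$M(\gamma)=\bigoplus_{j\ge0}H_*(\mathrm{Sp}_j)$$
into a graded module over a commutative convolution algebra $A=\bigoplus_{d\ge0}A_d$. Here $\operatorname{Spec}A_0$ is the Coulomb branch of the adjoint representation, and $\operatorname{Proj}A$ is a partial resolution of it. For $G=\mathrm{GL}_n$ the latter is $\mathrm{Hilb}^n(\mathbb C^\times\times\mathbb C)$. Thus $\gamma$ yields a quasi-coherent sheaf $\mathcal F_\gamma$ on $\operatorname{Proj}A$.

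**1.1.3. Conjecture** ([GKO, § 8])**.** *If $\gamma$ is regular semisimple, then $M(\gamma)$ is a finitely generated $A$-module, and so $\mathcal F_\gamma$ is coherent.*

Our aim is to prove this.

**1.1.4.** For one value of $j$ at a time, finiteness goes back to Kazhdan–Lusztig: a lattice in the centralizer of $\gamma$ acts freely on $\mathrm{Sp}_j$, with projective quotient [KL]. Yun related this action to Springer's [Yu].

The graded module has so far been approached by explicit computation for special elements. See [GKO, § 8] and [Ki] for certain homogeneous elements, [Tu] for unramified elements of $\mathfrak{gl}_3$, and [BHM] for the case of torus links. We know of no earlier argument which applies to arbitrary root valuations.

### 1.2. General outline

**1.2.1.** Cut each $\mathrm{Sp}_j$ by the Schubert cells $\mathrm{Gr}^\mu$. When all root valuations of $\gamma$ are equal, a suitable decomposition of this kind consists of affine bundles over Hessenberg varieties [GKM2]. In general the pieces have no such description, and the associated long exact sequences are not known to split. We therefore do not compute anything. We show instead that the homology of the pieces recurs as $(\mu,j)$ varies.

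**1.2.2.** Our setup resembles that of Douçot–Rembado–Yamakawa [DRY], which extends that of [GKM3]. There, a twisted object is pulled back to a cyclic covering of the disc, where it becomes a Galois-closed series with values in a Cartan subalgebra. It is then classified by its root valuations, and truncation leaves finitely many classes. The resemblance appears in three places.

1. The obstruction to solving the high-order equations of a piece is a Galois-closed irregular type, and it vanishes (§ 3).
2. So a piece only depends, homologically, on a truncated tuple of root valuations of $(\mu,j)$ (§ 4).
3. The twist is constant under admissible deformations of $\gamma$, which makes our estimates uniform (§ 7).

The results of [DRY] on braid groups are not needed.

**1.2.3.** Two ideas come from earlier work. The estimate of § 3 is a variant of the transversality argument of [GKM2], and of those behind Howe's finiteness theorem in harmonic analysis [HC]. The use of leading terms of monopole operators adapts the proof that Coulomb branch algebras are finitely generated [BFN, § 6].

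### 1.3. Main results

Let $\Bbbk$ be $\mathbb Z$ or a field. Let $S\subseteq G$ be a torus centralizing $\gamma$, possibly trivial. Up to conjugating $\gamma$, it can be the maximal split torus of the centralizer. Set
$$R=H^*_S(\mathrm{pt};\Bbbk),\qquad M^S(\gamma)=\bigoplus_{j\ge0}H^S_*(\mathrm{Sp}_j;\Bbbk).$$
Each dominant cocharacter $\lambda$ and integer $d\ge0$ determine a *monopole operator* $a_{\lambda,d}\in A_d$ (cf. § 2.3).

**1.3.1. Theorem** (cf. § 6)**.** *Let $\gamma$ be regular semisimple. Then there are finitely many homogeneous classes $x_1,\dots,x_s\in M^S(\gamma)$ such that the classes $a_{\lambda,d}\cdot x_i$ span $M^S(\gamma)$ over $R$. In particular, Conj. 1.1.3 holds for every $G$.*

**1.3.2. Theorem** (cf. § 7)**.** *Let $\Bbbk$ be a field and $S$ trivial, and fix an integer $r\ge0$. Then there are integers $s_1,j_1$, depending only on $(G,\Bbbk,r)$, with the following property. If $\gamma\in\mathfrak g(\mathcal O)$ is regular semisimple with all root valuations at most $r$, then in Thm. 1.3.1 one can take $s\le s_1$ and $x_i\in\bigoplus_{j\le j_1}H_*(\mathrm{Sp}_j)$.*

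**1.3.3. Corollary** (cf. § A.1)**.** *Let $\gamma$ be regular semisimple and $\Bbbk=\mathbb C$. Then:*

1. *the sheaf $\mathcal F_\gamma$ is coherent, and so is the sheaf associated with $M^S(\gamma)$;*
2. *for $j\gg0$ one has $H^0(\mathcal F_{t^j\gamma})=H_*(\mathrm{Sp}_j)$, and $\mathcal F_{t^j\gamma}$ has no higher cohomology;*
3. *if the centralizer of $\gamma$ is anisotropic, then $\sum_{i,j}\dim H_i(\mathrm{Sp}_j)\,x^iz^j$ is a rational function;*
4. *and, in the setting of Thm. 1.3.2, if $\mathrm{Sp}_j$ has no odd homology (resp., has pure homology in the sense of [GKM1]) for all $j\le j_1$, then the same holds for all $j$.*

**1.3.4. Remark.** The hypothesis is necessary: if $\gamma$ is not regular semisimple, then $M(\gamma)$ is not finitely generated (cf. § A.2). Our bounds $s_1,j_1$ are not effective.

The third statement of Cor. 1.3.3 is a homological counterpart of the homogeneity of Shalika germs, whose geometry is studied in [Ts]. ♢

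### 1.4. Layout

In § 2 we recall the convolution action and the untwisting of $\gamma$. In §§ 3–4 we compare the homology of the Schubert pieces. In §§ 5–6 we relate this to monopole operators and prove Thm. 1.3.1. In § 7 we prove Thm. 1.3.2, and § 8 lists some questions. App. A contains the deferred proofs.

### 1.5. Notations/conventions

- We fix a maximal torus $T\supseteq S$, with Lie algebra $\mathfrak t$, Weyl group $W$, roots $\Phi\supseteq\Phi^+$ and dominant cocharacters $X^+$. We write $\mathfrak g=\bigoplus_{\chi\in\Psi}\mathfrak g_\chi$, where $\Psi=\Phi\cup\{0\}$.
- We set $\mathfrak p=\mathfrak g(\mathcal O)$, and $\mathfrak p_y=\mathrm{Ad}(g)\mathfrak p$ for $y=gG(\mathcal O)$. Thus $y\in\mathrm{Sp}_j$ means that $t^j\gamma\in\mathfrak p_y$.
- We set $J_m=G(\mathcal O/t^m)$ and $\mathfrak j_m=\mathfrak p/t^m\mathfrak p$.
- Homology of varieties is Borel–Moore homology. For an ind-projective variety it is the colimit over projective subvarieties. In §§ 2–6 the homology of subvarieties of $\mathrm{Gr}$, and of spaces over them, is $S$-equivariant. We omit $S$ and degree shifts from the notation.
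- A ♢ closes remarks and examples.

## 2. Setup and main definitions

### 2.1. Schubert cells

**2.1.1.** Let $\mathrm{inv}(y,y')\in X^+$ be the relative position of two points of $\mathrm{Gr}$, and let $o$ be the base point. The orbit $\mathrm{Gr}^\mu=G(\mathcal O)t^\mu$ consists of the points with $\mathrm{inv}(o,y)=\mu$. Its closure $\mathrm{Gr}^{\le\mu}$ is described by the dominance order $\le$. We use the following standard facts (cf. [MV]).

1. One has $\mathrm{inv}(o,y')\le\mathrm{inv}(o,y)+\mathrm{inv}(y,y')$.
2. The projection $\{(y,y')\mid \mathrm{inv}(o,y)\le\mu,\ \mathrm{inv}(y,y')\le\lambda\}\to\mathrm{Gr}^{\le\mu+\lambda}$ is an isomorphism over $\mathrm{Gr}^{\mu+\lambda}$. Its inverse there is given by $y=\pi(y')$, where $\pi(kt^{\mu+\lambda})=kt^\mu$ for $k\in G(\mathcal O)$.
3. For $m\gg0$ the group $J_m$ acts on $\mathrm{Gr}^\mu$. The stabilizer of $t^\mu$ is the semidirect product of the Levi subgroup $L=Z_G(\mu)$ with a unipotent group. So $J_m/L\to\mathrm{Gr}^\mu$ is a bundle of affine spaces.

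**2.1.2.** Order cocharacters first by $\sum_{\alpha\in\Phi^+}\alpha(\mu)$, and then lexicographically in a fixed basis. This total order $\preceq$ is invariant under translations and refines $\le$.

Let $\mathrm{Gr}^{\preceq\mu}$ be the union of the cells $\mathrm{Gr}^\nu$ with $\nu\preceq\mu$ which lie in the connected component of $\mathrm{Gr}^\mu$. This is a finite union. It is projective, and it contains $\mathrm{Gr}^\mu$ as an open subset.

### 2.2. Gysin maps

Pullback along a bundle of affine spaces is an isomorphism in homology.

Let $\sigma$ be a section of a rank-$q$ vector bundle on a variety $Z$, with zero locus $Z'$. Pulling back the Thom class yields a morphism of complexes of sheaves on $Z$,
$$\theta_\sigma\colon\Bbbk_{Z'}\longrightarrow\Bbbk_Z[2q],$$
which is compatible with arbitrary base change. By duality it induces the *Gysin map* $H_*(Z)\to H_*(Z')$.

Gysin maps commute with smooth pullbacks. They are also transitive: imposing that a section lies in a subbundle, and then in a smaller one, gives the same map as imposing the latter at once.

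### 2.3. The convolution action

**2.3.1.** For $\lambda\in X^+$ and $d\ge0$, and for $m\gg0$, consider
$$\mathcal R^{\le\lambda}_d=\{(y,v)\in\mathrm{Gr}^{\le\lambda}\times\mathfrak j_m\mid t^dv\in\mathfrak p_y\}.$$
The space $A_d$ is the colimit of the $J_m$-equivariant homologies of these varieties, with degrees lowered by $2\dim\mathfrak j_m$. Since $\mathfrak j_m$ is smooth, such a class is the same as an equivariant bivariant class [FM] for the projection $\mathcal R_d^{\le\lambda}\to\mathfrak j_m$.

Let $Y\subseteq\mathrm{Sp}_j$ be projective and $S$-stable. Map it to the stack $[\mathfrak j_m/J_m]$ by $gG(\mathcal O)\mapsto\mathrm{Ad}(g^{-1})(t^j\gamma)$. The base change of $\mathcal R^{\le\lambda}_d$ is
$$C=\{(y,y')\in Y\times\mathrm{Sp}_{j+d}\mid\mathrm{inv}(y,y')\le\lambda\}.\tag{2.1}$$
So our class induces a map $H_*(Y)\to H_*(C)$, which we compose with the pushforward along $(y,y')\mapsto y'$. This is the action of [GKO], written in bivariant language. It is $R$-linear.

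**2.3.2. Lemma-Definition.** *Let $\mathcal R^\lambda_d$ be the part of $\mathcal R_d^{\le\lambda}$ over $\mathrm{Gr}^\lambda$. The* monopole operator *$a_{\lambda,d}\in A_d$ is the fundamental class of its closure. Then:*

1. *the degree of $a_{\lambda,d}$ is $2\sum_{\alpha\in\Phi^+}\min(\alpha(\lambda),d)$;*
2. *and on the open subset of (2.1) where $\mathrm{inv}(y,y')=\lambda$, the class $a_{\lambda,d}$ acts as the composition of:*
   - *(a) the pullback along the smooth map $D=\{(y,y')\in Y\times\mathrm{Gr}\mid\mathrm{inv}(y,y')=\lambda\}\to Y$;*
   - *(b) the Gysin map of the section $t^j\gamma$ of the vector bundle on $D$ with fibres $\mathfrak p_y/(\mathfrak p_y\cap t^{-d}\mathfrak p_{y'})$.*

*Proof.* The variety $\mathcal R^\lambda_d$ is the zero locus, in $\mathrm{Gr}^\lambda\times\mathfrak j_m$, of the transverse section $v$ of the bundle with fibres $\mathfrak p/(\mathfrak p\cap t^{-d}\mathfrak p_y)$. This bundle has rank $\sum_{\Phi^+}\max(\alpha(\lambda)-d,0)$, while $\dim\mathrm{Gr}^\lambda=\sum_{\Phi^+}\alpha(\lambda)$. The first statement follows.

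By transversality, the fundamental class of $\mathcal R_d^\lambda$ is the product of the Thom class of that section with the orientation of the smooth projection onto $\mathfrak j_m$. Now base change to $Y$. ∎

### 2.4. Untwisting

**2.4.1.** Let $n=|W|$, $u=t^{1/n}$ and $\zeta=e^{2\pi\sqrt{-1}/n}$. Normalize valuations by $\operatorname{val}(t)=1$. For $w\in W$, consider the space of Laurent series
$$\mathfrak t_w=\Big\{\sum_i B_iu^i\in\mathfrak t((u))\ \Big|\ w(B_i)=\zeta^{-i}B_i\Big\}.$$
The polar parts of its elements are the *$n$-Galois-closed irregular types* of [DRY] whose Galois-orbit is generated by $w$.

There is an element $h_w\in G\big(\mathbb C((u))\big)$ such that $\mathrm{Ad}(h_w^{-1})\mathfrak t_w$ is a Cartan subalgebra of $\mathfrak g(\mathcal K)$. Every Cartan subalgebra is $G(\mathcal K)$-conjugate to one of these [KL, § 1].

**2.4.2.** From now on $\gamma$ is regular semisimple. Write $\gamma=\mathrm{Ad}(h^{-1})\hat\gamma$, with $\hat\gamma\in\mathfrak t_w$ and $h\in h_wG(\mathcal K)$. The *root valuations* of $\gamma$ are the numbers $\operatorname{val}\alpha(\hat\gamma)$, for $\alpha\in\Phi$. Choose integers $a,e,r\ge0$ such that:

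1. the element $\delta:=t^a\gamma$ lies in $\mathfrak p$;
2. one has $\mathrm{Ad}(h^{\pm1})\,\mathfrak g[[u]]\subseteq t^{-e}\mathfrak g[[u]]$;
3. and all root valuations are at most $r$.

Finally, set
$$c=a+2e+r,\qquad N=2c+1.\tag{2.2}$$

## 3. Uniform transversality

### 3.1. The irregular type of an obstruction

**3.1.1. Lemma-Definition.** *Let $k\ge0$, and let $\xi\in\mathfrak g(\mathcal K)$ satisfy $[\gamma,\xi]\in t^{-k}\mathfrak p$. Set $b=k+e+r$, and decompose $\mathrm{Ad}(h)\xi=\eta_0+\sum_\Phi\eta_\alpha$ into weight components. Then:*

1. *one has $\operatorname{val}\eta_\alpha\ge-b$ for $\alpha\in\Phi$;*
2. *the polar part $Q(\xi)$ of $t^b\eta_0$ is an $n$-Galois-closed irregular type, which we call the* irregular type of *$\xi$;*
3. *and if $\xi\in\mathfrak p_y$ for some $y\in\mathrm{Gr}$, then $Q(\xi)=0$ and $\xi\in t^{-b-e}\mathfrak p$.*

*Proof.* The element $\mathrm{Ad}(h)[\gamma,\xi]=\sum_\Phi\alpha(\hat\gamma)\eta_\alpha$ has valuation at least $-k-e$. This gives the first statement.

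The element $\mathrm{Ad}(h^{-1})\eta_0$ is the projection of $\xi$ onto the centralizer of $\gamma$, along $[\gamma,\mathfrak g(\mathcal K)]$. It is defined over $\mathcal K$, so $\eta_0\in\mathfrak t_w$. This gives the second statement.

Suppose that $Q(\xi)\ne0$. By the first statement, the leading term of $\mathrm{Ad}(h)\xi$ is then $Bt^{-p}$, with $0\neq B\in\mathfrak t$ and $p>b\ge0$. As $B$ is not nilpotent, there is a homogeneous invariant polynomial $f$ on $\mathfrak g$, of positive degree, with $f(B)\ne0$. Then $f(\xi)=f(\mathrm{Ad}(h)\xi)$ has valuation $-p\deg f<0$. But $f(\mathfrak p_y)\subseteq\mathcal O$ for every $y$.

So $\xi\in\mathfrak p_y$ forces $Q(\xi)=0$. In that case $\mathrm{Ad}(h)\xi$ has valuation at least $-b$, and $\xi$ has valuation at least $-b-e$. ∎

### 3.2. The estimate

What matters in the next statement is that the constant does not depend on $y$.

**3.2.1. Proposition.** *For all $y\in\mathrm{Gr}$ and $k\ge0$ one has*
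$$t^{k+c}\mathfrak p\subseteq[\delta,t^k\mathfrak p]+t^a\mathfrak p_y.\tag{3.1}$$

*Proof.* Extend a nondegenerate invariant form on $\mathfrak g$ to a $\mathcal K$-bilinear one. The lattices $\mathfrak p$ and $\mathfrak p_y$ are self-dual. So the dual of the lattice $[\gamma,t^k\mathfrak p]+\mathfrak p_y$ is
$$\{\xi\in\mathfrak p_y\mid[\gamma,\xi]\in t^{-k}\mathfrak p\}.$$
By Lem.-Def. 3.1.1 this is contained in $t^{-k-2e-r}\mathfrak p$. Dualize back, and multiply by $t^a$. ∎

## 4. Types of Schubert pieces

### 4.1. Truncated root valuations

**4.1.1.** Let $\Omega=X^+\times\mathbb Z_{\ge0}$. For $\omega=(\mu,j)\in\Omega$, set
$$Y_\omega=\mathrm{Sp}_j\cap\mathrm{Gr}^\mu,\qquad Y_{\preceq\omega}=\mathrm{Sp}_j\cap\mathrm{Gr}^{\preceq\mu},\qquad E_\omega=H_*(Y_\omega).$$
These are varieties of finite type, so their homologies are finitely generated over the Noetherian ring $R$.

For $\chi\in\Psi$ let $p_\chi(\omega)=\chi(\mu)+a-j$, and consider the lattices
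$$P_\omega=t^{a-j}\mathfrak p_{t^\mu}=\bigoplus_{\chi\in\Psi}t^{p_\chi(\omega)}\mathfrak g_\chi[[t]],\qquad\Lambda_\omega=\mathfrak p\cap P_\omega .$$
Since $\delta\in\mathfrak p$, one has
$$Y_\omega=\{\,kt^\mu\mid k\in G(\mathcal O),\ \mathrm{Ad}(k^{-1})\delta\in\Lambda_\omega\,\}.\tag{4.1}$$

**4.1.2. Definition.** The *type* $\tau$ of $\omega=(\mu,j)$ consists of:

1. the Levi subsystem $\{\alpha\in\Phi\mid\alpha(\mu)=0\}$;
2. and the $\Psi$-tuple of integers $\min\big(\max(p_\chi(\omega),0),N\big)$.

There are finitely many types. The type determines the Levi subgroup $L=Z_G(\mu)$ and the lattice $\Lambda_\tau:=\Lambda_\omega+t^N\mathfrak p$.

**4.1.3. Example.** Let $G=\mathrm{SL}_2$ and $a=0$, and let $\alpha$ be the positive root. The pairs with $\mu=0$ form one type. The other pairs split into the sector $\alpha(\mu)\le j$, the half-lines $\alpha(\mu)=j+i$ for $0<i<N$, and the sector $\alpha(\mu)\ge j+N$. ♢

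### 4.2. Removing the high-order equations

**4.2.1.** Fix $L$. If $\Lambda$ is an $L$-stable lattice with $t^m\mathfrak p\subseteq\Lambda\subseteq\mathfrak p$, let
$$Z_m(\Lambda)=\{\,kL\in J_m/L\mid\mathrm{Ad}(k^{-1})\delta\in\Lambda\,\}.$$
For two such lattices $\Lambda'\subseteq\Lambda$, the subvariety $Z_m(\Lambda')\subseteq Z_m(\Lambda)$ is the zero locus of the section $\mathrm{Ad}(k^{-1})\delta$ of the bundle associated with the $L$-module $\Lambda/\Lambda'$. Hence there is a Gysin map between their homologies.

By (4.1) and § 2.1.1, the projection $Z_m(\Lambda_\omega)\to Y_\omega$ is a bundle of affine spaces for $m\gg0$. So
$$E_\omega\simeq H_*\big(Z_m(\Lambda_\omega)\big).\tag{4.2}$$

**4.2.2. Proposition.** *Let $\omega$ have type $\tau$, and let $m\ge N$ be such that $t^m\mathfrak p\subseteq\Lambda_\omega$. Then the Gysin map*
$$H_*\big(Z_m(\Lambda_\tau)\big)\longrightarrow H_*\big(Z_m(\Lambda_\omega)\big)$$
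*is an isomorphism.*

*Proof.* Set $\Lambda^i=\Lambda_\omega+t^i\mathfrak p$, so that $\Lambda^N=\Lambda_\tau$ and $\Lambda^m=\Lambda_\omega$. By transitivity it is enough to treat the inclusion $Z'=Z_m(\Lambda^{i+1})\subseteq Z=Z_m(\Lambda^i)$, for $N\le i<m$.

Let $l=i-c$. By (2.2) one has $l\ge1$ and $2l\ge i+1$. Consider the projection $f\colon Z\to J_l/L$. We show that $Rf_!$ takes the morphism $\theta\colon\Bbbk_{Z'}\to\Bbbk_Z[2q]$ of § 2.2 to an isomorphism, where $q=\dim(\Lambda^i/\Lambda^{i+1})$. This implies the statement, also equivariantly. By base change it can be checked on each fibre of $f$.

Choose $k\in G(\mathcal O)$, and set $\delta'=\mathrm{Ad}(k^{-1})\delta\in\mathfrak p$. The fibre of $J_m/L\to J_l/L$ through $kL$ is parameterized bijectively by the points $k\exp(v)L$, with $v\in t^l\mathfrak p/t^m\mathfrak p$. As $2l\ge i+1$, one has
$$\mathrm{Ad}\big((k\exp v)^{-1}\big)\delta\equiv\delta'+[\delta',v]\pmod{t^{i+1}\mathfrak p}.$$
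Thus the corresponding fibre of $f$ is the set
$$F=\{\,v\mid\delta'+[\delta',v]\in\Lambda^i\,\},$$
which is either empty or an affine subspace. On it, the section defining $Z'$ is the affine-linear map
$$F\longrightarrow\Lambda^i/\Lambda^{i+1},\qquad v\longmapsto\delta'+[\delta',v].\tag{4.3}$$
If $F$ is empty there is nothing to prove. Otherwise, we claim that (4.3) is surjective.

Apply (3.1) to the point $y=kt^\mu$ and the exponent $l$, and conjugate by $k^{-1}$. Since $j\ge0$, one has $t^a\mathfrak p_{t^\mu}\subseteq P_\omega$, and so
$$t^i\mathfrak p\subseteq[\delta',t^l\mathfrak p]+P_\omega .$$
Hence any $z\in t^i\mathfrak p$ can be written $z=[\delta',v]+z'$, with $v\in t^l\mathfrak p$ and $z'\in P_\omega$. Both $z$ and $[\delta',v]$ lie in $\mathfrak p$, so $z'\in\Lambda_\omega$. Therefore $[\delta',v]$ lies in $\Lambda^i$, and it is congruent to $z$ modulo $\Lambda^{i+1}$. Translation by $v$ thus preserves $F$ and adds $z$ to the value of (4.3). As $t^i\mathfrak p$ surjects onto $\Lambda^i/\Lambda^{i+1}$, the claim follows.

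So $F\cap Z'$ is an affine subspace of $F$ of codimension $q$, cut out transversally. The map $H^*_c(F\cap Z')\to H_c^{*+2q}(F)$ induced by $\theta$ is then an isomorphism. ∎

**4.2.3. Remark.** The dimension of $F$ may jump with $k$, and this is harmless because the argument is stalkwise.

For the same reason the argument allows parameters. Suppose that the coefficients of $\delta$ are regular functions on a variety $\mathbf B$, and that (3.1) holds at every point with the same $a$ and $c$. Then the families $Z_m(\Lambda_\omega)$ and $Z_m(\Lambda_\tau)$ have isomorphic direct images with compact support on $\mathbf B$, up to a shift. ♢

## First interlude

So far we have shown that $E_\omega$ only depends on the type of $\omega$. It remains to realize these identifications by elements of $A$ (§ 5), and to control which classes of $E_\omega$ extend to $Y_{\preceq\omega}$ (§ 6).

## 5. Leading terms of monopole operators

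### 5.1. A well-quasi-order

**5.1.1. Lemma-Definition.** *For $\omega=(\mu,j)$ and $\omega'=(\mu',j')$, write $\omega\sqsubseteq\omega'$ if they have the same type and*
$$j\le j',\qquad\alpha(\mu)\le\alpha(\mu')\ \ (\alpha\in\Phi^+),\qquad|p_\chi(\omega)|\le|p_\chi(\omega')|\ \ (\chi\in\Psi).$$
*Then:*

1. *every infinite sequence in $\Omega$ has an infinite subsequence which is increasing for $\sqsubseteq$;*
2. *and if $\omega\sqsubseteq\omega'$, then $\Lambda_{\omega'}\subseteq\Lambda_\omega$, and the natural map $\Lambda_\omega/\Lambda_{\omega'}\to P_\omega/(P_\omega\cap P_{\omega'})$ is bijective.*

*Proof.* There are finitely many types, and the inequalities compare finitely many nonnegative integers. So the first statement is Dickson's lemma.

We check the second statement weight by weight. Let $p=p_\chi(\omega)$ and $p'=p_\chi(\omega')$. Since the types agree, either $p'\le p\le0$ or $0<p\le p'$. In the former case $\Lambda_\omega$ and $\Lambda_{\omega'}$ have the same $\chi$-component, and both quotients vanish in weight $\chi$. In the latter case both quotients are $t^p\mathfrak g_\chi[[t]]/t^{p'}\mathfrak g_\chi[[t]]$. ∎

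### 5.2. Transition maps

Denote by $\mathrm{in}_\omega\colon H_*(Y_{\preceq\omega})\to E_\omega$ the restriction to the open piece. We call $\mathrm{in}_\omega(x)$ the *leading term* of $x$.

**5.2.1. Proposition-Definition.** *Suppose that $\omega=(\mu,j)\sqsubseteq\omega'=(\mu',j')$. Set $\lambda=\mu'-\mu\in X^+$ and $d=j'-j\ge0$. Then:*

1. *the operator $a_{\lambda,d}$ is induced by a map $H_*(Y_{\preceq\omega})\to H_*(Y_{\preceq\omega'})$;*
2. *and there is an $R$-linear isomorphism $T_{\omega,\omega'}\colon E_\omega\to E_{\omega'}$, the* transition map*, such that*
$$\mathrm{in}_{\omega'}(a_{\lambda,d}\cdot x)=T_{\omega,\omega'}\big(\mathrm{in}_\omega(x)\big),\qquad x\in H_*(Y_{\preceq\omega}).\tag{5.1}$$

*Proof.* Take $Y=Y_{\preceq\omega}$ in (2.1). If $(y,y')\in C$ and $y\in\mathrm{Gr}^\nu$, then
$$\mathrm{inv}(o,y')\le\nu+\lambda\preceq\mu+\lambda=\mu'.$$
So the second projection is a proper map $C\to Y_{\preceq\omega'}$. This proves the first statement.

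Let $C^\circ\subseteq C$ be the preimage of the open subset $Y_{\omega'}$. If $(y,y')\in C^\circ$, then the above inequalities force $\nu=\mu$. By § 2.1.1 one then has $y=\pi(y')$ and $\mathrm{inv}(y,y')=\lambda$. Conversely, $\pi$ maps $Y_{\omega'}$ into $Y_\omega$, by (4.1) and the inclusion $\Lambda_{\omega'}\subseteq\Lambda_\omega$. Hence $C^\circ\to Y_{\omega'}$ is an isomorphism.

In the same way, the open subset of the variety $D$ of Lem.-Def. 2.3.2 on which $y'\in\mathrm{Gr}^{\mu'}$ is identified with $\pi^{-1}(Y_\omega)$.

Proper pushforward commutes with restriction to open subsets, and so does the action of a bivariant class. Therefore Lem.-Def. 2.3.2 yields (5.1), where $T_{\omega,\omega'}$ is the composition
$$H_*(Y_\omega)\xrightarrow{\ \pi^*\ }H_*\big(\pi^{-1}(Y_\omega)\big)\longrightarrow H_*(Y_{\omega'}).$$
The second arrow is the Gysin map of the section $t^j\gamma$ of the bundle with fibres $\mathfrak p_y/(\mathfrak p_y\cap t^{-d}\mathfrak p_{y'})$.

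It remains to see that this composition is bijective. Multiply the bundle and the section by $t^{a-j}$. At $y'=kt^{\mu'}$ the fibre becomes $\mathrm{Ad}(k)\big(P_\omega/(P_\omega\cap P_{\omega'})\big)$, and the section becomes $\delta$. By Lem.-Def. 5.1.1 (2), we may replace this fibre by $\mathrm{Ad}(k)(\Lambda_\omega/\Lambda_{\omega'})$.

The pairs $\omega$ and $\omega'$ have the same type $\tau$, and so the same Levi subgroup $L$. For $m\gg0$, pull back along $J_m/L\to\mathrm{Gr}^{\mu'}$. The isomorphisms (4.2) then identify $T_{\omega,\omega'}$ with the second of the Gysin maps
$$H_*\big(Z_m(\Lambda_\tau)\big)\longrightarrow H_*\big(Z_m(\Lambda_\omega)\big)\longrightarrow H_*\big(Z_m(\Lambda_{\omega'})\big).$$
By Prop. 4.2.2, the first map and the composition are isomorphisms. So the second map is one as well. ∎

## 6. Finite generation

### 6.1. Modules of leading terms

Let $I_\omega\subseteq E_\omega$ be the image of $\mathrm{in}_\omega$. By (5.1) one has
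$$T_{\omega,\omega'}(I_\omega)\subseteq I_{\omega'},\qquad\omega\sqsubseteq\omega'.\tag{6.1}$$

**6.1.1. Lemma-Definition.** *Call a subset $\Omega_0\subseteq\Omega$* complete *if for every $\omega'\in\Omega$ there is $\omega\in\Omega_0$ such that $\omega\sqsubseteq\omega'$ and (6.1) is an equality. Then there exists a finite complete subset.*

*Proof.* Suppose not. Then we can recursively choose $\omega_1,\omega_2,\dots$ so that $\omega_{k+1}$ witnesses the incompleteness of $\{\omega_1,\dots,\omega_k\}$. By Lem.-Def. 5.1.1 (1), after passing to a subsequence we may assume that $\omega_1\sqsubseteq\omega_2\sqsubseteq\cdots$.

By construction, (6.1) is strict for each consecutive pair. Transport the modules $I_{\omega_k}$ to $E_{\omega_1}$ through the inverses of the successive transition maps. We obtain a strictly increasing chain of submodules of a finitely generated $R$-module. This is impossible, since $R$ is Noetherian. ∎

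### 6.2. Proof of Thm. 1.3.1

Let $\Omega_0$ be finite and complete. For each $\omega\in\Omega_0$, choose finitely many homogeneous generators of the $R$-module $H_*(Y_{\preceq\omega})$. Let $x_1,\dots,x_s$ be their images in $M^S(\gamma)$, and let $M'$ be the $R$-span of the classes $a_{\lambda,d}\cdot x_i$.

Fix $j'$ and a connected component of $\mathrm{Gr}$. Each cell $\mathrm{Gr}^{\mu'}$ of this component has finitely many predecessors in it, and the sets $\mathrm{Gr}^{\preceq\mu'}$ exhaust it. So it is enough to prove, by induction on $\mu'$, that the image of $H_*(Y_{\preceq\omega'})$ lies in $M'$, where $\omega'=(\mu',j')$.

Let $x'\in H_*(Y_{\preceq\omega'})$. By completeness, there are $\omega\sqsubseteq\omega'$ in $\Omega_0$ and $x\in H_*(Y_{\preceq\omega})$ such that
$$\mathrm{in}_{\omega'}(x')=T_{\omega,\omega'}\big(\mathrm{in}_\omega(x)\big).$$
By (5.1), the class $x'-a_{\lambda,d}\cdot x$ has vanishing leading term, where $(\lambda,d)=\omega'-\omega$. The sequence
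$$H_*(Y_{\preceq\omega'}\smallsetminus Y_{\omega'})\longrightarrow H_*(Y_{\preceq\omega'})\longrightarrow E_{\omega'}$$
is exact, so this class comes from $Y_{\preceq\omega'}\smallsetminus Y_{\omega'}$. The latter is either empty or the preceding step of the filtration. By induction, the image of $x'-a_{\lambda,d}\cdot x$ lies in $M'$. So does the image of $a_{\lambda,d}\cdot x$, and hence that of $x'$. ∎

## Second interlude

This settles Conj. 1.1.3. The generators were read off from a complete subset of $\Omega$. We now let $\gamma$ vary, and show that finitely many complete subsets suffice once the root valuations are bounded.

## 7. Uniformity under admissible deformations

In this section $\Bbbk$ is a field, $S$ is trivial, and $r$ is fixed.

### 7.1. The parameter space

Conjugating by $G(\mathcal K)$ does not change the module $M(\gamma)$. Since $W$ is finite, it is therefore enough to fix $w$ and to treat the elements
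$$\gamma=\mathrm{Ad}(h_w^{-1})\hat\gamma,\qquad\hat\gamma\in\mathfrak t_w\cap\mathfrak t[[u]],\qquad\operatorname{val}\alpha(\hat\gamma)\le r\ \ (\alpha\in\Phi).\tag{7.1}$$
The same $h=h_w$ untwists all of them. So we can use one integer $e$ in § 2.4.2, and take $a=e$. The constants $c$ and $N>r$, the types, and the relation $\sqsubseteq$ are then common to all elements (7.1).

Let $\mathbf B$ be the set of truncations modulo $t^N$ of the series $\hat\gamma$ in (7.1). It is open in a finite-dimensional vector space. After multiplication by $t^{-N}$, it is a finite union of admissible-deformation spaces of Galois-closed irregular types, in the sense of [DRY].

The class of $\delta=t^e\gamma$ modulo $t^N\mathfrak p$ only depends on the truncation of $\hat\gamma$. So for each type $\tau$ the varieties $Z_N(\Lambda_\tau)$ form an algebraic family $f_\tau$ over $\mathbf B$.

The complexes $Rf_{\tau!}\Bbbk$ are constructible, and there are finitely many of them. Partition $\mathbf B$ into finitely many connected locally closed subvarieties on which all their cohomology sheaves are locally constant.

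**7.1.1. Proposition.** *Let $\gamma_1,\gamma_2$ be as in (7.1), with truncations in the same part $\mathbf B'\subseteq\mathbf B$. Then, for every $\omega\in\Omega$, the dimensions of $I_\omega$ and of $H_*(Y_{\preceq\omega})$ are the same for $\gamma_1$ and $\gamma_2$.*

*Proof.* Regard the points of $\mathbf B'$ as polynomials in $u$. Let $\epsilon_1,\epsilon_2\in t^N\mathfrak t[[u]]$ be the tails of $\hat\gamma_1,\hat\gamma_2$. The series $\beta+z_1\epsilon_1+z_2\epsilon_2$, for $(\beta,z_1,z_2)\in\widetilde{\mathbf B}=\mathbf B'\times\mathbb C^2$, define a connected family of elements (7.1). It contains both $\gamma_1$ and $\gamma_2$.

Let $\omega$ have type $\tau$. For $m\gg0$ the maps $Z_m(\Lambda_\omega)\to Y_\omega$ and $Z_m(\Lambda_\tau)\to Z_N(\Lambda_\tau)$ are bundles of affine spaces. By Rmk. 4.2.3, the direct image with compact support of the family $Y_\omega$ over $\widetilde{\mathbf B}$ is thus a shift of the pullback of $Rf_{\tau!}\Bbbk$. Hence its cohomology sheaves are locally constant.

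This property is stable under extensions, so it also holds for the family $Y_{\preceq\omega}$. Finally, $\mathrm{in}_\omega$ is dual to the map $H^*_c(Y_\omega)\to H^*(Y_{\preceq\omega})$, which is the stalk of a morphism of local systems. Its rank is therefore constant on $\widetilde{\mathbf B}$. ∎

### 7.2. Proof of Thm. 1.3.2

Transition maps are injective. So (6.1) is an equality if and only if $\dim I_\omega=\dim I_{\omega'}$. By Prop. 7.1.1, a finite subset $\Omega_0$ which is complete for one element over $\mathbf B'$ is complete for all of them.

The generators constructed in § 6.2 lie in the degrees $j$ which occur in $\Omega_0$. Their number is at most $\sum_{\omega\in\Omega_0}\dim H_*(Y_{\preceq\omega})$, which also depends only on $\mathbf B'$. Now take maxima over the finitely many pairs $(w,\mathbf B')$. ∎

## 8. Outlook

**8.1.** Non-effectivity comes from Lem.-Def. 6.1.1. It would be useful to bound $j_1$ explicitly, and to know whether it must grow with $r$.

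**8.2.** Besides (3.1), the arguments of §§ 4–6 use little about the adjoint representation. One may ask for which representations of $G$, and which vectors in their loop spaces, the modules of [HKW] satisfy the analogous estimate.

**8.3.** Here all root valuations of $\gamma$ were raised at once. One could instead move the levels of its Levi filtration independently, and ask for a multigraded version of Thm. 1.3.1.

## Appendix A. Deferred proofs

### A.1. Proof of Cor. 1.3.3

We use that $A$ is a finitely generated commutative $\mathbb C$-algebra. Indeed, it is the nonnegative part of the Coulomb branch algebra of the $(G\times\mathbb C^\times)$-module $\mathfrak g$, graded by the cocharacters of $\mathbb C^\times$, and that algebra is commutative and finitely generated [BFN, §§ 5–6].

(1) For trivial $S$ this is immediate from Thm. 1.3.1. In general, that theorem gives finite generation over $R\otimes A$.

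The subalgebra $H^*_G(\mathrm{pt})\subseteq A_0$ acts through the characteristic classes of the tautological $G$-bundle on $\mathrm{Gr}$. In $H^*_T(\mathrm{Gr}^{\preceq\mu})$ these coincide with the images of the map $H^*_G(\mathrm{pt})\to H^*_T(\mathrm{pt})$, as one checks at the $T$-fixed points. So $H^*_G(\mathrm{pt})$ acts on $M^S(\gamma)$ through $H^*_G(\mathrm{pt})\to R$. As $R$ is finite over this ring, $M^S(\gamma)$ is finitely generated over $A$.

(2) The sheaf $\mathcal F_{t^j\gamma}$ is associated with the shifted module $M(\gamma)(j)$. The local cohomology of a finitely generated graded module, with supports in the irrelevant ideal, vanishes in large degrees. This gives both claims.

(3) Each $\mathrm{Sp}_j$ is now projective [KL, § 3]. The generators of $M(\gamma)$ therefore lie in a finite-dimensional $A_0$-submodule. So $A_0$ acts on $M(\gamma)$ through a finite-dimensional quotient.

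Hence $M(\gamma)$ is a finitely generated bigraded module over a polynomial ring, whose variables map to bihomogeneous generators of $A$ over $A_0$ with $d>0$. Apply the Hilbert–Serre theorem.

(4) The operators $a_{\lambda,d}$ are classes of algebraic cycles. So each raises the homological degree by an even number $2k$, and is a morphism of mixed Hodge structures up to the corresponding $k$-th Tate twist (cf. [Sa]). They thus preserve both parity and purity. By Thm. 1.3.2, every $H_*(\mathrm{Sp}_j)$ is spanned by the images of the $H_*(\mathrm{Sp}_{j'})$, with $j'\le j_1$, under these operators. ∎

### A.2. Proof of the claim in Rmk. 1.3.4

By Lem.-Def. 2.3.2 (1), one has $\dim\mathcal R_d^{\le\lambda}\le\dim\mathfrak j_m+d\,|\Phi^+|$. So $A_d$ vanishes in homological degrees above $2d\,|\Phi^+|$. If $M(\gamma)$ is finitely generated, then each $H_*(\mathrm{Sp}_j)$ is therefore bounded above.

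Suppose that $\gamma$ is not regular semisimple, and choose $j$ with $t^j\gamma\in\mathfrak p$. Then $\mathrm{Sp}_j$ is infinite-dimensional [KL, § 2], so it contains projective varieties of arbitrarily large dimension. Their classes pair nontrivially with the powers of an ample class on $\mathrm{Gr}$. Hence $H_*(\mathrm{Sp}_j)$ is unbounded. ∎
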